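# Policy Networks versus the First-Best Allocation under Networked Interference

Claude

*Autonomous unpublished manuscript*

## Abstract

Regret bounds for treatment policies under interference usually compare a learned policy with the best member of a chosen class. We determine the regret against the first-best allocation, which is optimized over all feasible treatment vectors after all covariates are seen. Outcomes follow an unknown $K$-Lipschitz mean-aggregation model with $k\ge3$ covariates, and the learner may design one experiment. On every near-Ramanujan network with $n$ nodes and sufficiently large degree $d$, the minimax regret of policy networks is of exact order

$$
\min\Big\{1,\ \frac K{\sqrt d}+\Big(\frac{K^{2k}d}{n}\Big)^{\frac1{2k+2}}\Big\}.
$$

The lower bound covers graph neural networks of any width and of depth up to $\log_d n-O(1)$. The upper bound is attained without message passing. It extends to every network, with two averages of the degrees in place of $d$. The critical smoothness is $K\asymp\sqrt d$. Well below it, rules based on a unit's own covariates are nearly first-best on every regular network. Well above it, there are outcome models in which, with unrestricted capacity, the first-best welfare is almost one, while no such policy network does appreciably better than the value one half obtained by treating nobody.

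## 1 Introduction

Without interference, optimal treatment assignment has a simple form: treat the units with the largest positive conditional treatment effects. A sufficiently rich class of individual rules therefore comes arbitrarily close to the best allocation, and policy learning becomes a statistical problem.

Under interference this reduction is no longer automatic. The value of treating a unit depends on the covariates and treatments of its neighbors, whose treatments depend on their own neighbors in turn. Ma and Tresp (2021) fit a graph neural network (GNN) to the outcomes and then train a policy network under a capacity constraint. Their guarantee compares the result with the best policy in the same class, and it deteriorates with the maximum degree.

Three questions remain. How far is a policy network from the best allocation? Does message passing close the gap? Are dense networks really harder? We answer these questions with matching upper and lower bounds.

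### 1.1 Related Work

Regret relative to a policy class is studied by Kitagawa and Tetenov (2018) and Athey and Wager (2021). Ma and Tresp (2021), Zhang and Imai (2023) and Viviano (2025) study it under interference. Ananth (2026) is closest to our question. He learns global allocation rules from classes of bounded Natarajan dimension, and bounds the welfare gap between global and local rules by a value-of-information argument. We determine the worst-case order of such a gap in degree and smoothness, for policies that may read a constant fraction of the network. The minimax theory of Kandiros, Harshaw and Sävje (2026) concerns the estimation of a given causal effect.

Jackson and Lacker (2023) bound the loss from distributed control of diffusions on general graphs, under convexity or smallness conditions. Our problem is static and discrete, and we need neither condition. The principle that small Frobenius norm, or small width of the set of gradients, implies mean-field behavior appears in Basak and Mukherjee (2017), Eldan (2018) and Augeri (2019). We combine it with Lagrangian duality and the contraction inequality of Maurer (2016).

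Our obstruction to message passing uses the overlap gap method of Gamarnik and Sudan (2017), with many correlated copies as in Rahman and Virág (2017). It is closest to the applications of this method to perceptrons (Gamarnik, Kızıldağ, Perkins and Xu, 2022) and spin glasses (Gamarnik, Jagannath and Kızıldağ, 2023). Gamarnik (2023) applies the method to GNNs on random graphs. Here the graph is any fixed near-Ramanujan graph, three random numbers per node suffice, and the hard model has the smallest possible order of Lipschitz constant. Hutchcroft, Rospuskova and Tamuz (2026) relate network geometry to a different local task, coordination.

Our experiment builds on ego-cluster and independent-set designs (Saint-Jacques et al., 2019; Cai, Zhang and Airoldi, 2023).

### 1.2 Notations and Previous Approaches

Let $\mathcal G$ be a simple undirected graph on $n$ nodes, none of them isolated. Let $A$ be its adjacency matrix, $d_i$ its degrees, and $P_{ij}=A_{ij}/d_i$. The harmonic mean degree and the mean degree of a neighbor are

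$$
d_H=\Big(\frac1n\sum_i\frac1{d_i}\Big)^{-1},\qquad d_N=\frac1n\sum_{i,j}P_{ij}d_j .
$$

Both equal $d$ on a $d$-regular graph. For binary vectors, $|T|$ is the number of ones and $\operatorname{dist}$ is the Hamming distance. Logarithms are natural unless a base is shown.

For a finite policy class $\Pi$, Ma and Tresp bound the regret within $\Pi$ by $O(d_{\max}\sqrt{\log|\Pi|/n})$ plus the error of the causal estimators. They assume that this error is small uniformly over policies. Our bound accounts for both the estimation error and the distance from the policy class to the first best.

**Contributions.** First, we find the minimax regret against the first best (Theorem 1). Second, we show that individualized threshold rules are within $O(d_H^{-1/2})$ of the first best on every network, for Lipschitz outcome models of any fixed depth (Theorem 2). Third, we show that at Lipschitz constants of order $\sqrt d$, policy networks can lose almost all of the available improvement (Theorem 3).

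## 2 GNN-based Outcomes and Policies

### 2.1 Structural Equation Model

Unit $i$ has covariates $X_i$ and treatment $T_i\in\{0,1\}$. Following Ma and Tresp, we aggregate covariates masked by treatment:

$$
m_i=\sum_jP_{ij}T_jX_j,\qquad Y_i=f(X_i,T_i,m_i)+\epsilon_i. \tag{1}
$$

**Assumption 1.**

- **(COV)** The $X_i$ are independent and uniform on $[-1,1]^k$. The $\epsilon_i$ are standard Gaussians, independent of each other and of $(X,T)$.
- **(LIP)** For some $K\ge1$, the function $f$ lies in the class $\mathcal F_K$ of $[0,1]$-valued functions that are $K$-Lipschitz in $(x,m)$ for the maximum norm.
- **(CAP)** An allocation is feasible if $|T|\le pn$, where $p\in(0,1]$ and $pn$ is an integer.

The welfare of an allocation and the first-best welfare are

$$
W(X,T)=\frac1n\sum_i f(X_i,T_i,m_i),\qquad W^\star=\mathbb E\max_{|T|\le pn}W(X,T).
$$

For the lower bounds, call $\mathcal G$ a **$\Lambda$-expander** if it is $d$-regular with $d\le n/2$ and all eigenvalues of $A$ except the top one have modulus at most $\Lambda\sqrt d$. Non-bipartite Ramanujan graphs have $\Lambda=2$. Random regular graphs qualify with high probability for an absolute constant $\Lambda$ (Friedman, 2008; Cook, Goldstein and Johnson, 2018; Tikhomirov and Youssef, 2019).

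### 2.2 Policy Networks

A policy $\pi$ maps $X$ and an independent random seed to a feasible allocation. Its expected welfare is $W(\pi)$. Policies may depend on the whole graph.

A selection $S\in\{0,1\}^n$ is made feasible by **rationing**: order the nodes uniformly at random and treat selected nodes in that order until the capacity is exhausted. An **individualized policy** selects each node $j$ independently with probability $\pi_j(X_j)$ and then rations.

**Definition 1.** A policy is **$c$-stable** if at least one of the following holds.

- **(S1)** It rations a selection $S$ with this property: for each seed there are sets $J_v$ of size at most $cn$ such that $S_j$ does not depend on $X_v$ unless $j\in J_v$.
- **(S2)** It satisfies $\sum_v\mathbb E\Delta_v^2\le cn^2$, where $\Delta_v$ is the number of treatments that change when $X_v$ alone is resampled.

On a $d$-regular graph, (S1) contains every message-passing policy of depth at most $\log_d(cn/2)$. Its width, aggregators, node identifiers, positional encodings and random features are unrestricted. Condition (S2) also admits policies with global pooling, provided their sensitivity is moderate.

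### 2.3 Learning from One Experiment

An experiment is any randomized map from $X$ to a treatment vector. A learner knows $\mathcal G$ and $K$, observes $(X,T,Y)$ once, and returns a policy $\hat\pi$. This policy is applied to fresh covariates on the same network. The regret of the experiment and learner is

$$
\mathcal R=\sup_{f\in\mathcal F_K}\big(W^\star-\mathbb E\,W(\hat\pi)\big).
$$

## 3 Intervention Policy on Graph

Put $r(d)=(K^{2k}d/n)^{1/(2k+2)}$.

**Theorem 1 (Minimax regret).** *Let Assumption 1 hold.*

*(a) On every network, there are an experiment treating at most $pn$ units and a learner returning individualized policies such that*

$$
\mathcal R\le C_{k,p}\Big(\frac K{\sqrt{d_H}}+r(d_N)\Big).
$$

*On a $\Lambda$-expander the learner can use one common rule $\pi(X_j)$ at all nodes, with a constant that also depends on $\Lambda$.*

*(b) Let $k\ge3$. There are $c,c',d_0>0$, depending only on $k,p,\Lambda$, such that on every $\Lambda$-expander with $d\ge d_0$, every experiment and every learner returning $c$-stable policies satisfy*

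$$
\mathcal R\ge c'\min\Big\{1,\ \frac K{\sqrt d}+r(d)\Big\}.
$$

The proof is in Appendices C and D. Individualized policies are $c$-stable once $cn\ge1$, so the bounds match. On these networks, message passing cannot improve the worst-case order of regret over a rule that ignores the graph.

The regret is not monotone in the degree. For fixed $K$ the rate decreases until $d\asymp n^{1/(k+2)}$, where it is of order $n^{-1/(2k+4)}$, and then increases. Larger neighborhoods make coordination less valuable, but they also limit the exposure variation that one experiment can create.

The term $K/\sqrt d$ remains when $f$ is known. Its upper bound holds in a much larger model.

**Assumption 2.** The $X_i$ are independent with arbitrary laws. For $\ell=1,\dots,R$,

$$
m_i^\ell=\sum_jP_{ij}\,\phi_j^\ell(X_j,T_j,m_j^1,\dots,m_j^{\ell-1}),
$$

and unit $i$ has mean outcome $f_i(X_i,T_i,m_i^1,\dots,m_i^R)\in[0,1]$. The maps $\phi_j^\ell$ take values in $[-1,1]^k$. In their exposure arguments and for the $\ell_1$ norms, $\phi_j^\ell$ is $B$-Lipschitz and $f_i$ is $K$-Lipschitz. In $x$ they need only be measurable. Welfare is the average mean outcome.

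**Theorem 2 (Individualized rules on every network).** *Let Assumption 2 and (CAP) hold, and put $\kappa=K\sum_{\ell=0}^{R-1}(1+B)^\ell$. Some individualized policy satisfies*

$$
W^\star-W(\pi)\le7\sqrt{2Rk+1}\,\Big(\frac{k\kappa}{\sqrt{d_H}}+\frac{1+2k\kappa}{p\sqrt n}\Big).
$$

The proof, in Appendix A, also gives the form of the policy. In model (1) it selects $j$ when

$$
f(X_j,1,y_j)-f(X_j,0,y_j)+\langle u_j,X_j\rangle>\gamma,
$$

with randomization at ties. The anticipated exposure $y_j$, spillover price $u_j$ and capacity price $\gamma$ are fixed before any covariates are seen.

Theorem 2 becomes uninformative when $K$ reaches order $\sqrt d$. At that scale policy networks can fail almost completely.

**Theorem 3 (Failure at the critical smoothness).** *Fix $k\ge3$, $p$, $\Lambda$ and $\varepsilon>0$. There are $K_0,c,d_0>0$ such that every $\Lambda$-expander with $d\ge d_0$ admits $f\in\mathcal F_{K_0\sqrt d}$ for which:*

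1. *every allocation chosen independently of $X$ has expected welfare $1/2$;*
2. *$W^\star\ge(1+p)/2-\varepsilon$;*
3. *every $c$-stable policy has $W(\pi)\le1/2+\varepsilon$.*

The proof is in Appendix B. Each unit responds periodically to a scalar exposure, with its own phase and frequency. Expansion makes distant allocations behave like nearly independent trials, so an excellent allocation exists. A successful stable policy, run on correlated covariates, would produce a cluster of many good allocations. An entropy bound rules this out.

## 4 Conclusion

For mean-aggregation outcomes on near-Ramanujan networks, the ratio $K/\sqrt d$ determines the worst-case distance between policy networks and the first best. Adding the cost of one optimally designed experiment gives the minimax regret.

The lower bounds are worst-case statements. The hard response oscillates, and the constants in Theorem 3 are very large. Some condition on the graph is necessary: on disjoint cliques with $p=1$ and known $f$, one round of communication attains the first best. Our upper bounds use independent covariates, and we do not claim that the policy optimization runs in polynomial time.

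## References

- A. Ananth (2026). Optimal treatment assignment rules on networked populations. arXiv:2610.32735.
- S. Athey and S. Wager (2021). Policy learning with observational data. *Econometrica*.
- F. Augeri (2019). A transportation approach to the mean-field approximation. arXiv:1903.08021.
- A. Basak and S. Mukherjee (2017). Universality of the mean-field for the Potts model. *Probab. Theory Related Fields*.
- C. Cai, X. Zhang and E. Airoldi (2023). Independent-set design of experiments for estimating treatment and spillover effects under network interference. arXiv:2312.04026.
- N. Cook, L. Goldstein and T. Johnson (2018). Size biased couplings and the spectral gap for random regular graphs. *Ann. Probab.*
- R. Eldan (2018). Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. *Geom. Funct. Anal.*
- J. Friedman (2008). A proof of Alon's second eigenvalue conjecture and related problems. *Mem. Amer. Math. Soc.*
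- A. Frieze (1990). On the independence number of random graphs. *Discrete Math.*
- D. Gamarnik (2023). Barriers for the performance of graph neural networks (GNN) in discrete random structures. arXiv:2306.02555.
- D. Gamarnik, A. Jagannath and E. Kızıldağ (2023). Shattering in the Ising pure $p$-spin model. arXiv:2307.07461.
- D. Gamarnik, E. Kızıldağ, W. Perkins and C. Xu (2022). Algorithms and barriers in the symmetric binary perceptron model. arXiv:2203.15667.
- D. Gamarnik and M. Sudan (2017). Limits of local algorithms over sparse random graphs. *Ann. Probab.*
- T. Hutchcroft, O. Rospuskova and O. Tamuz (2026). Local coordination and the geometry of social networks. arXiv:2602.12571.
- J. Jackson and D. Lacker (2023). Approximately optimal distributed stochastic controls beyond the mean field setting. arXiv:2301.02901.
- V. Kandiros, C. Harshaw and F. Sävje (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.
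- T. Kitagawa and A. Tetenov (2018). Who should be treated? Empirical welfare maximization methods for treatment choice. *Econometrica*.
- Y. Ma and V. Tresp (2021). Causal inference under networked interference and intervention policy enhancement. *AISTATS*. arXiv:2002.08506.
- M. Madiman and A. Barron (2007). Generalized entropy power inequalities and monotonicity properties of information. *IEEE Trans. Inform. Theory*.
- A. Maurer (2016). A vector-contraction inequality for Rademacher complexities. *ALT*.
- M. Rahman and B. Virág (2017). Local algorithms for independent sets are half-optimal. *Ann. Probab.*
- D. Russo and J. Zou (2016). Controlling bias in adaptive data analysis using information theory. *AISTATS*.
- G. Saint-Jacques, M. Varshney, J. Simpson and Y. Xu (2019). Using ego-clusters to measure network effects at LinkedIn. arXiv:1903.08755.
- K. Tikhomirov and P. Youssef (2019). The spectral gap of dense random regular graphs. *Ann. Probab.*
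- D. Viviano (2025). Policy targeting under network interference. *Rev. Econ. Stud.*
- Y. Zhang and K. Imai (2023). Individualized policy evaluation and learning under clustered network interference. arXiv:2311.02467.

# Supplementary Materials

## A Near-Optimality of Individualized Policies

We prove Theorem 2. The proof also applies to graphs with loops.

Let $\mu=(1/n,\dots,1/n)$. Define row vectors, backwards from $\ell=R$, and a norm by

$$
\omega^\ell=K\mu+B\sum_{\ell'>\ell}\omega^{\ell'}P,\qquad \|\omega\|_*=\Big(n\sum_i\frac{\omega_i^2}{d_i}\Big)^{1/2}.
$$

Cauchy–Schwarz gives $(\omega P)_j^2\le d_j\sum_iA_{ij}\omega_i^2/d_i^2$, so $\|\omega P\|_*\le\|\omega\|_*$. Since $\|\mu\|_*=d_H^{-1/2}$, induction yields

$$
\sum_\ell|\omega^\ell|_1=\kappa,\qquad \sum_\ell\|\omega^\ell\|_*\le\kappa/\sqrt{d_H}. \tag{2}
$$

Cauchy–Schwarz also gives

$$
\sum_i\frac{\omega_i}{\sqrt{d_i}}\le\|\omega\|_*,\qquad \sum_j\Big(\sum_i\omega_i^2P_{ij}^2\Big)^{1/2}\le\|\omega\|_*. \tag{3}
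$$

For trial exposures $y_i^\ell\in[-1,1]^k$, define the residuals

$$
e_i^\ell=\sum_jP_{ij}\phi_j^\ell(X_j,T_j,y_j)-y_i^\ell,
$$

where $\phi_j^\ell$ reads only the first $\ell-1$ layers of $y_j$.

**Lemma 1.** *For all $X,T,y$,*

$$
\Big|W(X,T)-\frac1n\sum_if_i(X_i,T_i,y_i)\Big|\le\sum_{\ell,i}\omega_i^\ell|e_i^\ell|_1 .
$$

*Proof.* Put $b_i^\ell=|m_i^\ell-y_i^\ell|_1$. Then $b_i^\ell\le|e_i^\ell|_1+B\sum_{\ell'<\ell}(Pb^{\ell'})_i$. Multiply by $\omega_i^\ell$ and sum. By the recursion for $\omega$,

$$
\sum_\ell\omega^\ell b^\ell\le\sum_{\ell,i}\omega_i^\ell|e_i^\ell|_1+\sum_\ell(\omega^\ell-K\mu)b^\ell .
$$

So $K\sum_\ell\mu b^\ell\le\sum_{\ell,i}\omega_i^\ell|e_i^\ell|_1$. The Lipschitz property of the $f_i$ finishes the proof. ∎

Let $\bar\gamma=(1+2k\kappa)/(pn)$. For an individualized policy with selection $S$, put

$$
U(\pi)=\mathbb E\,W(X,S)-\bar\gamma\,(\mathbb E|S|-pn)_+ .
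$$

**Lemma 2.** $W(\pi)\ge U(\pi)-\bar\gamma\sqrt n/4$.

*Proof.* Apply Lemma 1 to the rationed allocation, taking for $y$ the exposures under $S$. It shows that dropping a set of nodes costs at most the sum over that set of $1/n+2k\sum_\ell(\omega^\ell P)_j$. Over all nodes these numbers sum to $1+2k\kappa$.

Given $(X,S)$, each selected node is dropped with probability at most $(|S|-pn)_+/(pn)$. The expected cost is therefore at most $\bar\gamma\,\mathbb E(|S|-pn)_+$. Finally, $\mathbb E(|S|-\mathbb E|S|)_+\le\sqrt n/4$. ∎

Let $\mathcal M$ be the set of $y$ with $y^\ell=Pa^\ell$ for some $a^\ell\in[-1,1]^{n\times k}$. It contains all actual exposures. Let $\mathcal V$ be the set of $(v,\gamma)$ with $v_i^\ell\in\mathbb R^k$, $|v_i^\ell|_\infty\le\omega_i^\ell$ and $0\le\gamma\le\bar\gamma$. Write $u^\ell=P^\top v^\ell$ and

$$
g_j(x,t)=\frac1nf_j(x,t,y_j)+\sum_\ell\langle u_j^\ell,\phi_j^\ell(x,t,y_j)\rangle-\gamma t,\qquad \psi_j(x)=\max_{t\in\{0,1\}}g_j(x,t).
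$$

Both functions depend on $(y,v,\gamma)$. The Lagrangian separates over nodes:

$$
\begin{aligned}
\mathcal L&=\frac1n\sum_jf_j(X_j,T_j,y_j)+\langle v,e\rangle-\gamma(|T|-pn)\\
&=\sum_jg_j(X_j,T_j)-\langle v,y\rangle+\gamma pn .
\end{aligned}
$$

**Lemma 3.** *With $q=2Rk+1$,*

$$
\mathcal E:=\mathbb E\sup_{\mathcal M\times\mathcal V}\sum_j\big(\psi_j(X_j)-\mathbb E\psi_j(X_j)\big)\le2\sqrt{2q}\,\Big(\frac{2k\kappa}{\sqrt{d_H}}+\frac{\bar\gamma\sqrt n}2\Big).
$$

*Proof.* We use the following inequality of Maurer (2016). If $|F_j(z)-F_j(z')|\le|a_j(z)-a_j(z')|_2$ on a countable set, where $a_j$ takes values in $\mathbb R^q$, then

$$
\mathbb E\sup_z\sum_j\sigma_jF_j(z)\le\sqrt2\;\mathbb E\sup_z\sum_{j,b}\sigma_{jb}\,a_{jb}(z)
$$

for independent uniform signs. By continuity we may restrict our supremum to a countable dense set.

We have $|u_j^\ell|_\infty\le(\omega^\ell P)_j$. By the recursion for $\omega$, the function $\psi_j(x)$ is therefore $\omega_j^\ell$-Lipschitz in $y_j^\ell$. Hence it is $1$-Lipschitz in $\ell_1$, and $\sqrt q$-Lipschitz in $\ell_2$, with respect to the $q$ coordinates $\big((\omega_j^\ell y_j^\ell)_\ell,(u_j^\ell)_\ell,\gamma\big)$.

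Symmetrization and Maurer's inequality bound $\mathcal E$ by $2\sqrt{2q}$ times the sum of the Rademacher averages of these coordinates. By (3):

- each coordinate of $\omega^\ell y^\ell$ contributes $\sum_j\mathbb E|\sum_i\sigma_i\omega_i^\ell P_{ij}|\le\|\omega^\ell\|_*$;
- each coordinate of $u^\ell$ contributes $\sum_i\omega_i^\ell\,\mathbb E|(P\sigma)_i|\le\|\omega^\ell\|_*$.

The coordinate $\gamma$ contributes at most $\bar\gamma\sqrt n/2$. Now use (2). ∎

**Proof of Theorem 2.** Define the continuous function

$$
V(y)=\min_{\mathcal V}\Big[\sum_j\mathbb E\psi_j(X_j)-\langle v,y\rangle+\gamma pn\Big],
$$

and let $y^\star$ maximize it on $\mathcal M$. If $T$ is feasible and $y$ is its actual exposure, then $e=0$, so $W(X,T)\le\mathcal L$ throughout $\mathcal V$. Since $g_j\le\psi_j$, it follows that $W^\star\le V(y^\star)+\mathcal E$.

Fix $y=y^\star$. The collections of rules $(\pi_j)$ form a convex, weakly compact subset of a product of $L^2$ spaces. The expectation $\mathbb E_\pi\mathcal L$, evaluated at the selection $S$, is continuous and affine in $\pi$ and in $(v,\gamma)$. By the minimax theorem there is a saddle point $(\pi^\star;v^\star,\gamma^\star)$, and

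$$
V(y^\star)=\frac1n\sum_j\mathbb Ef_j(X_j,S_j,y_j^\star)-\sum_{\ell,i}\omega_i^\ell|\mathbb Ee_i^\ell|_1-\bar\gamma(\mathbb E|S|-pn)_+ ,
$$

with expectations taken under $\pi^\star$. At the saddle point $S_j$ maximizes $g_j(X_j,\cdot)$ almost surely. This is the threshold form in Section 3, after rescaling the prices by $n$.

The pairs $(X_j,S_j)$ are independent, so each coordinate of $e_i^\ell$ has variance at most $1/d_i$. Lemma 1, (2) and (3) give

$$
U(\pi^\star)\ge V(y^\star)-\frac{k\kappa}{\sqrt{d_H}}\ge W^\star-\mathcal E-\frac{k\kappa}{\sqrt{d_H}}. \tag{4}
$$

Lemmas 2 and 3 complete the proof, because $4\sqrt{2q}+1\le7\sqrt q$. ∎

## B Failure of Stable Policies

We prove Theorem 3 with $3\varepsilon$ in place of $\varepsilon$, assuming $\varepsilon<p$. Let $H_2$ be the binary entropy in nats. Fix

$$
s=3/\varepsilon,\qquad M=\lceil s^2e^{s/2}\rceil,\qquad\beta=1/M.
$$

Choose $\delta\in(0,1/2)$ with $H_2(\delta)=\beta$, and put $c=\delta^2/(8M)$. Throughout, $d$ and hence $n$ are large in terms of these constants and $\Lambda$.

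Write the first three coordinates of $X_i$ as $Z_i,\theta_i,\xi_i$, and set

$$
z_i(T)=d^{-1/2}\sum_jA_{ij}T_jZ_j .
$$

### B.1 Separation of Exposures

**Lemma 4.** *There is $\eta\in(0,1]$, depending only on $\varepsilon$ and $\Lambda$, such that the following holds with probability at least $1-e^{-n}$ over $Z$. For all $T,T'$ with $\operatorname{dist}(T,T')\ge\delta n/2$, all but at most $\beta n$ units satisfy $|z_i(T)-z_i(T')|\ge\eta$.*

*Proof.* Put $\rho=\beta\delta/2$. Fix $a\in\{0,\pm1\}^n$ whose support $J$ has size at least $\delta n/2$, and a set $I$ of size at least $\beta n$.

The matrix $A'=A-(d/n)\mathbf 1\mathbf 1^\top$ has norm at most $\Lambda\sqrt d$. Hence, for large $d$,

$$
\sum_{i\in I,j\in J}A_{ij}\ge\frac{d|I||J|}n-\Lambda\sqrt{d|I||J|}\ge\frac{\rho dn}2 .
$$

As $d\le n/2$, the squared Frobenius norm of $A'_{I,J}/\sqrt d$ is at least $\rho n/8$. Its singular values are at most $\Lambda$, and those below $\sqrt\rho/4$ contribute at most $\rho n/16$. So at least $\rho n/(16\Lambda^2)$ of them are at least $\sqrt\rho/4$.

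A rank-one perturbation lowers this count by at most one. Thus $Q=d^{-1/2}A_{I,\cdot}\operatorname{diag}(a)$ has $b\ge\rho n/(32\Lambda^2)$ singular values that are at least $\sqrt\rho/4$.

The density of $Z$ is at most $3^n$ times the standard Gaussian density. Chernoff's bound gives $\Pr(\chi_b^2\le x)\le(ex/b)^{b/2}$. Therefore

$$
\Pr(|QZ|_\infty<\eta)\le3^n\Pr\Big(\chi_b^2\le\frac{16\eta^2n}\rho\Big)\le3^n\Big(\frac{512e\Lambda^2\eta^2}{\rho^2}\Big)^{b/2}.
$$

There are at most $6^n$ pairs $(a,I)$. For small enough $\eta$ the union bound is at most $e^{-n}$. Take $a=T-T'$. ∎

Call $Z$ *good* if the conclusion of Lemma 4 holds.

### B.2 The Outcome Model and Its First Best

Let $q=1/2-\varepsilon/16$. Let $h$ equal $1$ on $[0,q]$, decrease linearly to $0$ on $[q,1/2]$, and satisfy $h(u+1/2)=1-h(u)$. Then $h$ has period $1$, mean $1/2$ and Lipschitz constant $16/\varepsilon$. With $\Omega=1/(\beta\eta)$, define

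$$
f(x,t,m)=h\big(x^{(2)}+\Omega\sqrt d\,x^{(3)}m^{(1)}\big).
$$

This function lies in $\mathcal F_{K_0\sqrt d}$ for $K_0=48\Omega/\varepsilon$.

Put $V_i=(\theta_i,\xi_i)$. The mean outcome of unit $i$ is

$$
f_i(V_i,T)=h\big(\theta_i+\Omega\xi_iz_i(T)\big).
$$

Fix $Z$ and $T$. The phase inside $h$ is uniform modulo one and independent of $\xi_i$. This proves part 1.

If $|z_i(T)-z_i(T')|\ge\eta$, the difference of the two phases is uniform on an interval of length at least $2/\beta$. Consequently,

$$
\text{the two phases modulo one have joint density at most }1+\beta. \tag{5}
$$

The next lemma combines a second moment with concentration, as in Frieze (1990).

**Lemma 5.** *Given any good $Z$, the expected first-best welfare is at least $(1+p)/2-2\varepsilon$.*

*Proof.* Fix a set $I$ of $\lfloor(p-\varepsilon)n\rfloor$ units. Consider the $2^{pn}$ allocations supported on a fixed set of size $pn$. Let $N$ count those for which every unit of $I$ has phase in $[0,q]$ modulo one. Then

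$$
\mathbb EN=2^{pn}q^{|I|}\ge2^{\varepsilon n}(1-\varepsilon/8)^n\ge e^{0.4\varepsilon n}\ge e^{\beta n}.
$$

Each allocation has at most $e^{nH_2(\delta)}=e^{\beta n}$ allocations within distance $\delta n/2$. Such pairs contribute at most $e^{\beta n}\mathbb EN\le(\mathbb EN)^2$ to $\mathbb EN^2$.

For any other pair, Lemma 4, (5) and $q\ge1/4$ bound the probability that both are counted by

$$
q^{2|I|}(1+\beta)^n4^{\beta n}\le q^{2|I|}e^{3\beta n}.
$$

Hence $\Pr(N>0)\ge(\mathbb EN)^2/\mathbb EN^2\ge\frac12e^{-3\beta n}$.

Let $F$ be the maximum of $\sum_{i\in I}f_i(V_i,T)$ over these allocations. Changing one $V_i$ changes $F$ by at most one, and $F=|I|$ when $N>0$. McDiarmid's inequality gives

$$
|I|-\mathbb EF\le\sqrt{\tfrac n2(\log2+3\beta n)}\le\varepsilon n .
$$

Choose the maximizer using only $(V_i)_{i\in I}$ and $Z$. Every other unit then has mean outcome $1/2$. The expected welfare is at least $\frac12+\frac{|I|}{2n}-\varepsilon\ge\frac{1+p}2-2\varepsilon$. ∎

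Since $Z$ is good with probability at least $1-\varepsilon$, part 2 follows.

### B.3 The Bound for Stable Policies

Fix a $c$-stable policy. Let $\mathcal C$ consist of its seed, including any rationing order, and all covariate coordinates other than the $V_i$. Given $\mathcal C$, the policy is a deterministic map $T(V)$.

For $u\in[0,1]$, generate $V^1,\dots,V^M$ from a common sample $V^0$. In each copy, independently resample each $V_i^0$ with probability $u$. Put $T^a=T(V^a)$ and $D_u=\operatorname{dist}(T^1,T^2)$.

**Lemma 6.** *There is a $\mathcal C$-measurable $\varsigma^2$ with $\mathbb E\varsigma^2\le8c$ such that $\operatorname{Var}(D_u\mid\mathcal C)\le\varsigma^2n^2$ for all $u$.*

*Proof.* The pairs $(V_v^1,V_v^2)$ are independent over $v$.

Assume (S2), and let $\Delta_v'$ count the changes caused by resampling only $V_v$. The Efron–Stein inequality gives

$$
\operatorname{Var}(D_u\mid\mathcal C)\le2\sum_v\mathbb E[(\Delta_v')^2\mid\mathcal C].
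$$

Compare both outputs in the definition of $\Delta'_v$ with the output for a completely fresh $X_v$. The triangle inequality gives $\mathbb E(\Delta_v')^2\le4\mathbb E\Delta_v^2$, which proves the claim.

Assume (S1), and work conditionally on $\mathcal C$. Consider a sum of at most $n$ indicators in which each independent input affects at most $cn$ terms. Its variance is at most $cn^2/4$. Indeed, each nonconstant Hoeffding component receives contributions from at most $cn$ terms, so Cauchy–Schwarz bounds the variance by $cn$ times the sum of the individual variances (compare Madiman and Barron, 2007).

Number the nodes in rationing order. Let $j_0$ be the largest index with $\sum_{j\le j_0}\mathbb ES_j\le pn$, and set $\bar T_j=S_j\mathbf 1\{j\le j_0\}$. Both $T$ and $\bar T$ keep an initial segment of the selected nodes. Either $j_0=n$ or $\mathbb E|\bar T|>pn-1$, so

$$
\operatorname{dist}(T,\bar T)\le\big||\bar T|-\mathbb E|\bar T|\big|+1 .
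$$

Apply the variance bound to $|\bar T|$ and to $\operatorname{dist}(\bar T^1,\bar T^2)$. The standard deviation of $D_u$ is at most $\frac32\sqrt c\,n+2\le2\sqrt c\,n$. ∎

We need a standard entropy bound for selection bias (compare Russo and Zou, 2016). Let $(F_\tau)$ be a finite family of bounded random variables, let $\Psi(\tau)=\log\mathbb Ee^{F_\tau}$, and let $\hat\tau$ be any random index, with Shannon entropy $H(\hat\tau)$. Then

$$
\mathbb EF_{\hat\tau}\le H(\hat\tau)+\mathbb E\Psi(\hat\tau). \tag{6}
$$

To see this, let $\nu$ be the law of $\hat\tau$. Then $\mathbb E[\nu(\hat\tau)e^{F_{\hat\tau}-\Psi(\hat\tau)}]\le\sum_\tau\nu(\tau)=1$, and Jensen's inequality gives (6).

**Proof of part 3.** Condition on $\mathcal C$ with $Z$ good. Let $\Gamma$ be the conditional welfare minus $1/2$. The function $u\mapsto\mathbb ED_u$ is continuous and vanishes at zero.

*Case 1: $\mathbb ED_1<\delta n$.* For $u=1$ the outputs are independent. Subadditivity and concavity of entropy give

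$$
H(T^1)=H(T^1\mid T^2)\le H(T^1\oplus T^2)\le nH_2(\delta)=n/M .
$$

Apply (6) to $F_T=\lambda\sum_i(f_i(V_i,T)-1/2)$, for which $\Psi\le n\lambda^2/8$ by Hoeffding's lemma. Optimizing $\lambda$ gives $\Gamma\le(2M)^{-1/2}\le1/s$.

*Case 2: $\mathbb ED_u=\delta n$ for some $u$.* Use this $u$, and let $\hat\tau=(T^1,\dots,T^M)$. By exchangeability,

$$
H(\hat\tau)\le H(T^1)+\sum_{a\ge2}H(T^a\oplus T^1)\le n(\log2+1).
$$

For a fixed tuple $\tau=(t^1,\dots,t^M)$ of allocations, define

$$
L_i(\tau)=\frac1M\sum_{a=1}^M\Big(f_i(V_i^a,t^a)-\frac12\Big).
$$

These variables are independent over $i$, centered, and bounded by $1/2$. Let $\chi(\tau)$ be the fraction of pairs $a\ne a'$ with $\operatorname{dist}(t^a,t^{a'})<\delta n/2$.

Given the resampling decisions, $V_i^a$ and $V_i^{a'}$ are either equal or independent. The covariance of the corresponding terms is always at most $1/4$. By (5), it is at most $\beta/4$ when the two exposures differ by at least $\eta$. Lemma 4 therefore gives

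$$
\sum_i\mathbb EL_i(\tau)^2\le\frac n4\Big(\frac1M+2\beta+\chi(\tau)\Big).
$$

Take $F_\tau=s\sum_iL_i(\tau)$. The inequality $e^x\le1+x+x^2e^{|x|}/2$ yields

$$
\Psi(\tau)\le\frac{s^2e^{s/2}}2\sum_i\mathbb EL_i(\tau)^2\le\frac n8\big(3+M\chi(\tau)\big).
$$

Each $(V^a,T^a)$ has the law of $(V,T(V))$, so $\mathbb EF_{\hat\tau}=sn\Gamma$. Chebyshev's inequality and Lemma 6 give $\mathbb E\chi(\hat\tau)\le4\varsigma^2/\delta^2$. By (6),

$$
s\Gamma\le\log2+1+\frac38+\frac{M\varsigma^2}{2\delta^2}.
$$

This bound also holds in Case 1. Averaging over $\mathcal C$ and using $\mathbb E\varsigma^2\le\delta^2/M$, we obtain

$$
W(\pi)\le\frac12+\frac3s+e^{-n}\le\frac12+2\varepsilon .\qquad∎
$$

## C Policy Regret Upper Bound

We prove Theorem 1(a). Constants depend only on $k$ and $p$. Write $r=r(d_N)$. We may assume that $r$ is smaller than a suitable constant, since regret is at most one. Set $G=\lceil K/r\rceil\ge2$.

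### C.1 A Grid of Exposures

Let $\mathcal Z$ be the set of vectors $\mathbb E[\pi(X)X]$, where $\pi$ ranges over $[0,1]$-valued rules. It is compact and convex. It is symmetric, as one sees by replacing $\pi$ with $1-\pi$. It lies in $[-1/4,1/4]^k$ and contains the $\ell_1$ ball of radius $1/4$. The norm with unit ball $\mathcal Z$ thus satisfies

$$
4|y|_\infty\le\|y\|\le4k|y|_\infty .
$$

Let $\mathcal Y$ be a maximal $1/G$-separated subset of $(1-1/G)\mathcal Z$ in this norm. Every point of $\mathcal Z$ is within $2/G$ of $\mathcal Y$.

For $b\ge1/G$, consider the grid points with $1-\|y\|\le b$. Their open balls of radius $1/(2G)$ are disjoint and lie in a shell of relative volume at most $2kb$. Hence

$$
\#\{y\in\mathcal Y:1-\|y\|\le b\}\le2kb(2G)^k. \tag{7}
$$

### C.2 The Experiment

Set

$$
\alpha=\frac p{25k},\qquad\nu=\Big\lfloor\frac{\alpha n}{40k(2G)^kd_N}\Big\rfloor .
$$

Since $r^{k+1}=K^k\sqrt{d_N/n}$, we have $\nu\ge c''G^k/r^2\ge1$ for a constant $c''>0$. We assign $\nu$ focal units to each grid point, processing the points in decreasing order of norm. A node is *used* once it is a focal unit or a neighbor of one.

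Give node $j$ the weight $w_j=1/n+(\mu P)_j$, with $\mu$ uniform. The average degree is at most $d_N$, because $d_i/d_j+d_j/d_i\ge2$ on every edge. So the average weight of a closed neighborhood is

$$
\frac1n\sum_jw_j(d_j+1)\le\frac{4d_N}n .
$$

Suppose we are processing $y$, and put $b=1-\|y\|$. Every focal unit we choose will add weight at most $20d_N/n$ to the used set $O$. By (7), $w(O)\le\alpha b$, both before and after the current step. Choose a node $i$ such that

$$
i\notin O,\qquad \rho_i:=\sum_{j\in O}P_{ij}\le5\alpha b,\qquad w_i+\sum_jA_{ij}w_j\le\frac{20d_N}n,\qquad d_i\ge\frac{d_H}5 .
$$

Such a node exists. The first condition fails for at most $\alpha n$ nodes. By Markov's inequality, each of the others fails for at most $n/5$ nodes.

The used neighbors of $i$ already have treatments. Let $a=\sum_{j\in O}P_{ij}T_jX_j$ be their contribution to $m_i$. Since $\rho_i\le b/(5k)$,

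$$
\|y-a\|\le1-b+4k\rho_i\le1-\rho_i .
$$

So some rule has $\mathbb E[\pi(X)X]=(y-a)/(1-\rho_i)$. Apply it independently to the unused neighbors of $i$, and treat $i$ with probability $1/2$.

Nodes that are never used remain untreated. At most $\alpha n\le pn$ nodes are treated, and no outcomes enter the construction.

The choice of focal units depends only on the graph. Condition on all variables of the previously used nodes. Then $(X_i,T_i,\epsilon_i)$ is fresh and independent of $m_i$. Moreover $m_i$ has mean $y$, and

$$
\mathbb E|m_i-y|_\infty\le\sqrt{k/d_i}\le\sqrt{5k/d_H}. \tag{8}
$$

Later steps do not change $m_i$.

### C.3 Estimation and Policy Choice

Partition the covariate space into $G^k$ equal cubes, and let $Q(x)$ be the cube containing $x$. For $y\in\mathcal Y$, set

$$
\hat f(x,t,y)=\frac{2G^k}\nu\sum_{i\text{ focal for }y}\mathbf 1\{T_i=t,\ X_i\in Q(x)\}\,Y_i .
$$

Extend $\hat f$ to $y\in\mathcal Z$ by using a nearest grid point.

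Let $\bar f(\cdot,t,y)$ be the cube-wise average of $f(\cdot,t,y)$. For a grid point $y$, the $L^1$ distance under the covariate law is

$$
\|\hat f-\bar f\|_{L^1}=\max_\sigma\Big[\frac2\nu\sum_i\sigma(X_i)\mathbf 1\{T_i=t\}Y_i-\mathbb E\,\sigma(X)f(X,t,y)\Big].
$$

Here the sum is over the focal units for $y$, and $\sigma$ ranges over the $2^{G^k}$ sign functions that are constant on cubes.

By (8), each term $2\sigma(X_i)\mathbf 1\{T_i=t\}Y_i$ has conditional mean within $K\sqrt{5k/d_H}$ of $\mathbb E\,\sigma(X)f(X,t,y)$. After centering, these terms are martingale differences that are conditionally sub-Gaussian with an absolute constant. The logarithm of the number of triples $(y,t,\sigma)$ is at most $CG^k$.

The sub-Gaussian maximal inequality, together with the Lipschitz bound on both discretizations, gives

$$
\mathbb E\sup_{y\in\mathcal Z}\sum_t\|\hat f(\cdot,t,y)-f(\cdot,t,y)\|_{L^1}\le C\Big(\frac K{\sqrt{d_H}}+\sqrt{\frac{G^k}\nu}+\frac KG\Big)\le C'\Big(\frac K{\sqrt{d_H}}+r\Big). \tag{9}
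$$

For an individualized policy put $y_i(\pi)=\sum_jP_{ij}\mathbb E[\pi_j(X)X]\in\mathcal Z$. The learner returns an $r$-approximate maximizer $\hat\pi$ of

$$
\hat U(\pi)=\frac1n\sum_i\mathbb E_\pi\hat f\big(X_i,S_i,y_i(\pi)\big)-\bar\gamma(\mathbb E_\pi|S|-pn)_+ .
$$

The expectations are over fresh covariates and selections, and $\bar\gamma$ is as in Appendix A with $R=1$.

Under $\pi$, replacing the pre-rationing exposures by their means $y_i(\pi)$ changes expected welfare by at most $K\sqrt{k/d_H}$. With (9), this gives

$$
\mathbb E\sup_\pi|\hat U(\pi)-U(\pi)|\le C\big(K/\sqrt{d_H}+r\big).
$$

Compare $\hat\pi$ with the policy in (4), then apply Lemmas 2 and 3 and $d_H\le n$. This proves the first assertion.

### C.4 A Common Rule on Expanders

On a $\Lambda$-expander, let $\bar m=n^{-1}\sum_jT_jX_j$. For all $X$ and $T$, the spectral bound gives

$$
\frac1n\sum_i|m_i-\bar m|_2^2\le\frac{k\Lambda^2}d. \tag{10}
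$$

Replacing $P$ by $\bar P=\mathbf 1\mathbf 1^\top/n$ therefore changes every $W(X,T)$ by at most $K\Lambda\sqrt{k/d}$.

Apply Appendix A to $\bar P$, the complete graph with loops. There $y_j$ and $u_j$ do not depend on $j$, so $\mathbb E_\pi\mathcal L$ depends only on the average of the rules $\pi_j$. Thus (4) holds for $\bar P$ with a common rule $\bar\pi$.

Returning to $P$, we get $U(\bar\pi)\ge W^\star-C_{k,p,\Lambda}K/\sqrt d$. The learner may therefore maximize $\hat U$ over common rules only. ∎

## D Policy Regret Lower Bound

We prove Theorem 1(b). Constants depend only on $k,p,\Lambda$.

### D.1 The Approximation Term

Take $c$ and $f$ from Theorem 3 with $\varepsilon=p/8$. Multiply $f$ by $\min\{1,K/(K_0\sqrt d)\}$, so that it lies in $\mathcal F_K$. Given the experimental data, the learner's output is a fixed $c$-stable policy. Hence

$$
\mathcal R\ge\frac p4\min\Big\{1,\frac K{K_0\sqrt d}\Big\}. \tag{11}
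$$

### D.2 The Statistical Term

We use Assouad's method with an unknown exposure location. Write $r=r(d)$ and set

$$
b=\frac p{100k},\qquad G=\Big\lceil\frac{C_1K}{\min\{r,1\}}\Big\rceil,\qquad w=\frac b{2G},\qquad\lambda=Kw,
$$

where $C_1$ is a large constant. Then $\lambda\asymp\min\{r,1\}$ and $\lambda\le1/2$.

If $w^2<8k/d$, then $\lambda\le K\sqrt{8k/d}$, and (11) already proves the theorem. So assume $w^2\ge8k/d$.

The cube $D=[0,b]^k$ has covariate probability $v=(b/2)^k$. Split it into $G^k$ cells of side $2w$, with centers $z_j$, and let $\psi_j(z)=K(w-|z-z_j|_\infty)_+$. For a cell $a$ and signs $\sigma=(\sigma_j)$, define

$$
f_{a,\sigma}(x,t,m)=\frac12+(2t-1)\sum_j\sigma_j\min\{\psi_j(x),\psi_a(m)\}.
$$

Each summand is $K$-Lipschitz and vanishes unless $x$ is in the interior of its cell. So $f_{a,\sigma}\in\mathcal F_K$. Draw $a$ and $\sigma$ uniformly and independently.

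**The first best.** Inside $D$, treat the units whose cell has sign $+1$. Outside $D$, treat with probability $p/4+\langle u,x\rangle$, where $u$ is chosen so that $\mathbb E[TX]=z_a$.

This is a valid rule. The linear equation for $u$ has matrix $\mathbb E[\mathbf 1\{X\notin D\}XX^\top]\succeq I/4$ and a right-hand side of maximum norm at most $3b$. Thus $|\langle u,x\rangle|\le12kb\le p/8$. The expected treated fraction is at most $p/2$.

Under this rule every unit has mean outcome at least $1/2$. With probability $v2^{-k}$, the covariate $X_i$ lies within $w/2$ of a cell center. Independently, $|m_i-z_a|_\infty\le w/2$ with probability at least $1-4k/(dw^2)\ge1/2$. On both events the gain is at least $\lambda/2$. The expected gain is therefore at least $\lambda v2^{-k-2}$.

By Chebyshev's inequality the capacity is exceeded with probability at most $2/(pn)$. Switching to any feasible allocation then costs at most $2\lambda$. For large $d_0$ we conclude that

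$$
W^\star\ge\frac12+\lambda v2^{-k-3}. \tag{12}
$$

**The learner.** The experimental pair $(X,T)$ is independent of $(a,\sigma)$. Let $N_{aj}$ count the experimental units with $m_i$ in the interior of cell $a$ and $X_i$ in the interior of cell $j$.

Given $(a,X,T)$, the sign $\sigma_j$ affects only these units, and no other sign affects them. Flipping it changes each of their means by at most $2\lambda$. Let $\bar\sigma_j=\mathbb E[\sigma_j\mid a,X,T,Y]$. The conditional mean of $|\bar\sigma_j|$ is the total variation distance between the two outcome laws. Pinsker's inequality gives

$$
\mathbb E\big[|\bar\sigma_j|\ \big|\ a,X,T\big]\le\min\{1,\lambda\sqrt{N_{aj}}\}.
$$

Given $a$ and the data, the fresh covariates and the deployed allocation are independent of $\sigma$. Therefore, averaging over the prior,

$$
\mathbb E\,W(\hat\pi)-\frac12\le\lambda v\;\mathbb E\Big[G^{-2k}\sum_{a,j}\min\{1,\lambda\sqrt{N_{aj}}\}\Big]. \tag{13}
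$$

Let $\zeta=2^{-k-7}$. The cells $a$ that meet the maximum-norm ball of radius $\zeta b$ about the experimental $\bar m$ form a fraction at most $2\zeta+2/G$ of all cells. By (10), the remaining cells satisfy

$$
\sum_{a,j}N_{aj}\le\frac{k\Lambda^2n}{\zeta^2b^2d}.
$$

By Cauchy–Schwarz, the bracket in (13) is at most

$$
2\zeta+\frac2G+C\lambda G^{-k}\sqrt{\frac nd}\le2\zeta+\frac2{C_1}+\frac C{C_1^{k+1}},
$$

where $C$ does not depend on $C_1$. Here we used $G\ge C_1K/r$ and $r^{k+1}=K^k\sqrt{d/n}$.

Choose $C_1$ so that this is at most $2^{-k-4}$. Then (12) and (13) give

$$
\mathcal R\ge\lambda v2^{-k-4}\ge c''\min\{r,1\}
$$

for a constant $c''>0$. Together with (11), this proves Theorem 1(b). ∎
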